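\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ur}{\mathbf{U}}
\newcommand{\s}{\mathbb{S}^{\infty}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{Weak indivisibility of Urysohn metric spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05D10. Secondary: 03E02, 05C55, 46B20, 51F99}
\keywords{Ramsey theory, Urysohn metric space, weak indivisibility, distortion}

\begin{document}

\begin{abstract}
We prove that the rational Urysohn space and the Urysohn space are weakly indivisible: in any partition into two parts, either the second part contains an isometric copy of the whole space, or the first contains an isometric copy of every subspace with finitely many distances. Weak indivisibility also holds for every Urysohn space with a closed distance set, and fails for the rational Hilbert sphere. This settles the two problems left open by Nguyen Van Th\'e and Sauer in their work on the integer Urysohn space.
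\end{abstract}

\maketitle

\section{Introduction.}

This article deals with partitions of metric spaces into two parts, a blue part $B$ and a red part $R$. All embeddings are isometric, and the image of an embedding is called a \emph{copy}. A metric space $X$ is \emph{indivisible} if, for every partition $X=B\cup R$, it embeds in one of the parts. It is \emph{age-indivisible} if each of its finite subspaces always embeds in one of the parts. Between these two properties lies a third: $X$ is \emph{weakly indivisible} if, whenever $X$ does not embed in $R$, all its finite subspaces embed in $B$.

The spaces we consider are \emph{ultrahomogeneous}, meaning that isometries between finite subspaces extend to surjective isometries. The main examples are the Urysohn space $\Ur$, which is complete, separable and contains all separable metric spaces, and its countable analogs $\Ur_{\Q}$, $\Ur_{\N}$ and $\Ur_p$, whose nonzero distances are respectively rational, integral, and in $\{1,\ldots,p\}$. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that neither $\Ur_{\Q}$ nor its bounded version is indivisible. Nguyen Van Th\'e and Sauer \cite{NS09} proved that the spaces $\Ur_p$ are, which by \cite{LN} implies that the Urysohn sphere is oscillation stable. These two results were extended to other distance sets by Sauer \cite{S12,S13b}, and a short proof of the second was found by Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK}. Weak indivisibility is known for free amalgamation structures with a transitive automorphism group \cite{S20}, a class that does not include $\Ur_{\Q}$.

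The work closest to ours is \cite{NS10}, where Nguyen Van Th\'e and Sauer prove that $\Ur_{\N}$ is weakly indivisible. For $\Ur_{\Q}$ and $\Ur$ they obtain approximate statements, in which the copy of the whole space is found in $(R)_{\varepsilon}$, the set of points at distance at most $\varepsilon$ from some point of $R$. They leave open whether $\Ur_{\Q}$ is weakly indivisible. We show that no approximation is needed for either space.

\begin{thm}\label{thm:main}
Let $M$ be $\Ur_{\Q}$ or $\Ur$, and let $M=B\cup R$. If $M$ does not embed in $R$, then every subspace of $M$ with finitely many distances embeds in $B$. In particular, $\Ur_{\Q}$ and $\Ur$ are weakly indivisible.
\end{thm}

No regularity is required of the partition of $\Ur$. Applying Theorem \ref{thm:main} to a finite $\varepsilon$-net of a compact set and using ultrahomogeneity, we can replace $(R)_{\varepsilon}$ by $R$ in \cite[Theorem 3]{NS10}.

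\begin{cor*}
Let $\Ur=B\cup R$ and $\varepsilon>0$. If some compact metric space does not embed in $(B)_{\varepsilon}$, then $\Ur$ embeds in $R$.
\end{cor*}

One may hope to allow more spaces on the blue side of Theorem \ref{thm:main}. In $\Ur$, a Bernstein set rules out all uncountable compact spaces. In $\Ur_{\Q}$, the two most natural extensions are false.

\begin{thm}\label{thm:sharp}
For each of the following spaces $Y$, there is a partition $\Ur_{\Q}=B\cup R$ such that $Y$ does not embed in $B$ and $\Ur_{\Q}$ does not embed in $R$:
\begin{enumerate}[(i)]
\item the compact subspace $\{0\}\cup\{1/j:j\geq 1\}$ of the line;
\item a certain countable space whose nonzero distances lie in $\Q\cap[1,4]$.
\end{enumerate}
\end{thm}

Our method applies to other distance sets. Let $M$ be an ultrahomogeneous metric space which is either countable, or complete and separable, and let $S$ be its set of distances, including $0$. We call $M$ \emph{a Urysohn space} if every finite metric space with distances in $S$ embeds in $M$. The possible sets $S$ are described in \cite{DLPS,S13a}. Consider the condition
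\begin{equation}\label{star}
\text{for all } a,b\in S, \text{ the set } S\cap[\,|a-b|,a+b\,] \text{ has a minimum and a maximum.}\tag{$*$}
\end{equation}

\begin{thm}\label{thm:general}
Every Urysohn space whose distance set satisfies \eqref{star} is weakly indivisible.
\end{thm}

Condition \eqref{star} holds when $S$ is closed, and so, by \cite{S13a}, for every uncountable Urysohn space. It also holds for $\Gamma\cap[0,\infty)$ and $\Gamma\cap[0,\gamma]$ when $\Gamma$ is an additive group of reals and $0<\gamma\in\Gamma$. The structural Ramsey problem for finite spaces has recently been solved for all Urysohn distance sets \cite{HKNS}. We do not reach that generality here: we do not know whether \eqref{star} can be omitted for countable spaces.

Some restriction on the space is necessary, however. Let $\s$ be the unit sphere of the real space $\ell_2$. The \emph{rational Hilbert sphere} $\s_{\Q}$ is the countable ultrahomogeneous space whose finite subspaces are, up to isometry, the linearly independent finite subsets of $\s$ with rational distances. Its completion is $\s$. It is shown in \cite{NS10} that $\s_{\Q}$ is age-indivisible, and that it is not weakly indivisible if a certain unproved strengthening of the Odell--Schlumprecht distortion theorem holds. We remove this assumption.

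\begin{thm}\label{thm:sphere}
For every $s>\sqrt2$, there is a subset of $\s_{\Q}$ of diameter less than $s$ which meets every copy of $\s_{\Q}$ in $\s_{\Q}$. Hence $\s_{\Q}$ is not weakly indivisible.
\end{thm}

Thus age-indivisibility and weak indivisibility differ for countable ultrahomogeneous metric spaces. Relational structures separating the two properties were previously obtained from vector spaces in \cite{LNPS}.

Theorems \ref{thm:main} and \ref{thm:general} are proved together in Section \ref{section:main}. Section \ref{section:sharp} contains the partitions of Theorem \ref{thm:sharp}, and Section \ref{section:sphere} is devoted to the Hilbert sphere.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{section:main}

Both theorems follow from the next one. It also contains the main result of \cite{NS10} and the indivisibility of $\Ur_p$, neither of which is used in the proof.

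\begin{thm}\label{thm:full}
Let $M=B\cup R$ be a Urysohn space whose distance set $S$ satisfies \eqref{star}, and assume that $M$ does not embed in $R$. Let $Y$ be a countable metric space with at least two points and finitely many distances, all in $S$. Let $\delta$ and $\Delta$ be its least and greatest nonzero distances. Then $Y$ embeds in $B$ in each of the following cases:
\begin{enumerate}[(i)]
\item $Y$ is finite;
\item $S\cap(r,r+\delta]\neq\emptyset$ for every $r\in S$ with $r<\Delta$.
\end{enumerate}
\end{thm}

Indeed, a separable space with finitely many distances is countable, and (ii) holds automatically in $\Ur_{\Q}$ and $\Ur$. We fix $M$, $B$, $R$ and $Y$ as in Theorem \ref{thm:full}. In this section, a \emph{copy} is a copy of $M$ in $M$.

Here is the plan. To each $y\in Y$ we attach a region of $M$ in which blue points cannot be avoided. The regions are positioned so that, whichever points are eventually chosen in them, the distances of $Y$ are compatible with the distances to a finite reference set. We then shrink the regions a little at a time, until each is a single blue point. Largeness arguments of this kind come from the study of Henson graphs \cite{KR,ES}, and a descent on the distance to the reference set is used in \cite{NS09}. What allows us to treat infinite distance sets exactly is that the regions are defined by intervals of distances, and that compatibility is required for all values in these intervals.

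We use the extension property of Urysohn spaces in the following standard form. It is obtained by extending one point at a time along a dense sequence.
\begin{enumerate}
\item[(E)] Let $Z$ be a metric space with distances in $S$. Assume that $Z$ is countable, or that $Z$ is separable and $M$ is complete. Then every embedding of a finite subset of $Z$ into a copy $C$ extends to an embedding of $Z$ into $C$.
\end{enumerate}
A map $p:X\to S$ on a metric space $X$ is \emph{Kat\v{e}tov} if $|p(x)-p(x')|\leq d(x,x')\leq p(x)+p(x')$ for all $x,x'\in X$. By (E), a Kat\v{e}tov map on a finite subset of $M$ is the distance function of some point of $M$, which is said to \emph{realize} it.

Following Sauer \cite{S13b}, for $a,b\in S$ we put
\[a\oplus b=\max\big(S\cap[0,a+b]\big).\]
This exists by \eqref{star}, and for $c\in S$ the inequalities $c\leq a+b$ and $c\leq a\oplus b$ are equivalent. In particular the triangle inequality holds with $\oplus$. The operation is commutative and monotone, and $0$ is neutral. It is also associative. Indeed, by (E) there are points $u,v,w,z$ with $d(u,v)=a$, $d(v,w)=b$, $d(u,w)=a\oplus b$, $d(w,z)=c$ and $d(u,z)=(a\oplus b)\oplus c$. Going from $u$ to $z$ through $v$ gives $(a\oplus b)\oplus c\leq a\oplus(b\oplus c)$, and the reverse inequality follows by symmetry. Condition \eqref{star} also says that $\{c\in S:a\leq b+c\}$ has a least element for all $a,b\in S$.

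\begin{defn}
Let $G\subset M$ be finite. A \emph{box over $G$} is a nonempty set of the form
\[A=\{z\in M:\ \alpha(g)\leq d(z,g)\leq\beta(g)\text{ for all }g\in G\},\]
where $\alpha,\beta:G\to S$. If $C$ is a copy containing $G$, we say that $A$ is \emph{persistent for $(G,C)$} when $A\cap B$ meets every copy $C'$ with $G\subset C'\subset C$.
\end{defn}

Embeddings that fix $G$ pointwise preserve membership in $A$. Persistence is preserved when $C$ is replaced by a smaller copy containing $G$. Our assumption on $R$ says that $M$, as a box over $\emptyset$, is persistent for $(\emptyset,M)$. The proofs of the following three lemmas are given in Sections \ref{sub:extrema} to \ref{sub:transfer}.

\begin{lemma}\label{lem:extrema}
Let $A$ be a box over $G\neq\emptyset$. For every $w\in M$, the numbers
\[\alpha_A(w)=\min_{a\in A}d(a,w)\quad\text{and}\quad\beta_A(w)=\max_{a\in A}d(a,w)\]
exist.
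\end{lemma}

The maps $\alpha_A$ and $\beta_A$ take values in $S$ and are $1$-Lipschitz, and
\begin{equation}\label{eq:ab}
d(w,w')\leq\alpha_A(w)\oplus\beta_A(w')\qquad(w,w'\in M).
\end{equation}
The \emph{rank} of $A$ over $G$ is $\rk A=\min_{g\in G}\beta_A(g)$. The next lemma lowers the rank of a persistent box, while controlling its distances to the new reference points.

\begin{lemma}\label{lem:lower}
Let $A$ be a box over $G$, persistent for $(G,C)$, and let $r\in S$. Then there are a finite set $N\subset C\smallsetminus G$, a copy $C'$ with $\emptyset\neq G\cup N\subset C'\subset C$, and a box $A'\subset A$ over $G\cup N$, persistent for $(G\cup N,C')$, such that $\rk A'\leq r$ and
\[r\leq\alpha_{A'}(n)\leq\beta_{A'}(n)\leq\alpha_{A'}(n)\oplus\delta\qquad(n\in N).\]
\end{lemma}

The third lemma allows us to prescribe the position of a persistent box with respect to new reference points that are not too close to it. It is a relative of \cite[Lemma 3]{NS10}.

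\begin{lemma}\label{lem:transfer}
Let $A$ be a box over $G\neq\emptyset$, persistent for $(G,C)$. Let $N\subset C\smallsetminus G$ be finite, and let $c:N\to S\smallsetminus\{0\}$ be Kat\v{e}tov. Assume that for all $n\in N$ and $g\in G$,
\begin{equation}\label{eq:hyp}
\rk A\leq c(n),\qquad\beta_A(g)\leq c(n)\oplus d(n,g),\qquad d(n,g)\leq c(n)\oplus\alpha_A(g).
\end{equation}
Put
\begin{align*}
c^-(n)&=\min\Big\{c(n),\ \min_{g\in G}\big(\alpha_A(g)\oplus d(g,n)\big)\Big\},\\
c^+(n)&=\min\Big\{c(n),\ \min_{g\in G}\big(\beta_A(g)\oplus d(g,n)\big)\Big\}.
\end{align*}
Then $\{a\in A:\ c^-(n)\leq d(a,n)\leq c^+(n)\text{ for all }n\in N\}$ is a box over $G\cup N$, persistent for $(G\cup N,C)$.
\end{lemma}

\subsection{Configurations}

A \emph{configuration} consists of a nonempty finite set $G$, a copy $C\supset G$, and boxes $A_y$ $(y\in Y)$ over $G$, all persistent for $(G,C)$, which satisfy the following conditions. Writing $\alpha_y,\beta_y$ for $\alpha_{A_y},\beta_{A_y}$, for all $y\neq y'$ in $Y$ and all $g\in G$,
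\begin{align}
\beta_y(g)&\leq\alpha_{y'}(g)\oplus d(y,y'),\tag{C1}\label{C1}\\
d(y,y')&\leq\alpha_y(g)\oplus\alpha_{y'}(g).\tag{C2}\label{C2}
\end{align}
A \emph{refinement} of it is a configuration with a larger set $G$, a smaller copy $C$ and smaller boxes, the inclusions being not necessarily strict. Ranks do not increase under refinement.

If $\rk A_y=0$, then $A_y=\{b_y\}$ for some $b_y\in G\cap B$, and this box is unchanged in all refinements. If $A_y$ and $A_{y'}$ both have rank $0$, then \eqref{C1} and \eqref{C2} at $g=b_{y'}$ give $d(b_y,b_{y'})=d(y,y')$. To prove Theorem \ref{thm:full}, it is therefore enough to find a sequence of successive refinements in which each $A_y$ eventually has rank $0$.

For every $r\in S$ with $r\geq\Delta$, there is a configuration in which all the boxes are equal and have rank at most $r$. Indeed, apply Lemma \ref{lem:lower} to the box $M$ over $\emptyset$, and take $A_y=A'$ for all $y$. We call this an \emph{initial configuration}.

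A configuration is \emph{based on} a finite partition $\PP$ of $Y$ if $A_y$ depends only on the part $P\in\PP$ containing $y$. We then write $A_P,\alpha_P,\beta_P$. For distinct parts $P,Q$, let $d(P,Q)$ be the least distance between a point of $P$ and a point of $Q$. Given $K\in\PP$, put $s(K)=0$, and for $P\neq K$ let $s(P)$ be the least value of
\[d(P_0,P_1)\oplus\cdots\oplus d(P_{j-1},P_j)\]
over all sequences of distinct parts $K=P_0,\ldots,P_j=P$. Thus $s(P)\geq\delta$ for $P\neq K$, and $s(P)\leq s(Q)\oplus d(y,y')$ whenever $y\in P$ and $y'\in Q$.

\begin{lemma}\label{lem:step}
Consider a configuration based on $\PP$. Let $K\in\PP$, $y_0\in Y$ and $r\in S$, and assume that
\begin{enumerate}[(a)]
\item $d(y,y_0)\leq r\oplus s(P)$ whenever $y\in P\in\PP$;
\item $\rk A_P\leq r\oplus s(P)$ whenever $P\neq K$.
\end{enumerate}
Then there is a refinement based on $\PP$ in which the box of $K$ has rank at most $r$.
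\end{lemma}

\begin{proof}
Iterating \eqref{C1} along a sequence that defines $s(P)$, we get, for $P\neq K$ and $g\in G$,
\begin{equation}\label{eq:chain}
\beta_P(g)\leq\alpha_K(g)\oplus s(P),\qquad\beta_K(g)\leq\alpha_P(g)\oplus s(P).
\end{equation}
Apply Lemma \ref{lem:lower} to $A_K$ and $r$. This gives $N$, $C'$ and a box $A'$, which will be the new box of $K$. Write $\alpha',\beta'$ for $\alpha_{A'},\beta_{A'}$. Since $A'\subset A_K$, we have $\alpha_K\leq\alpha'\leq\beta'\leq\beta_K$. For $P\in\PP$ and $n\in N$, put
\[c_P(n)=\alpha'(n)\oplus s(P),\qquad\text{so that}\quad c_P(n)\geq r\oplus s(P).\]

Let $P\neq K$. We check that Lemma \ref{lem:transfer} applies to $A_P$ and $c_P$ in the copy $C'$. The map $c_P$ is positive. It is Kat\v{e}tov because $c_P(n)\leq c_P(n')\oplus d(n,n')$ and, by \eqref{eq:ab},
\[d(n,n')\leq\alpha'(n)\oplus\beta'(n')\leq\alpha'(n)\oplus\alpha'(n')\oplus\delta\leq c_P(n)\oplus c_P(n').\]
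The first inequality of \eqref{eq:hyp} follows from (b). The other two follow from \eqref{eq:ab} and \eqref{eq:chain}:
\begin{align*}
\beta_P(g)&\leq\alpha'(g)\oplus s(P)\leq\alpha'(n)\oplus d(n,g)\oplus s(P)=c_P(n)\oplus d(n,g),\\
d(n,g)&\leq\alpha'(n)\oplus\beta_K(g)\leq\alpha'(n)\oplus\alpha_P(g)\oplus s(P)=c_P(n)\oplus\alpha_P(g).
\end{align*}
Lemma \ref{lem:transfer} now provides the new box of $P$, with bounds $c_P^-,c_P^+$ on $N$. For the part $K$, put $c_K^-=c_K=\alpha'$ and $c_K^+=\beta'$ on $N$.

All the new boxes are persistent for $(G\cup N,C')$. Conditions \eqref{C1} and \eqref{C2} still hold on $G$, since the boxes have shrunk. Fix $n\in N$ and distinct points $y\in P$, $y'\in Q$, and put $e=d(y,y')$. It remains to prove that
\[c_P^+(n)\leq c_Q^-(n)\oplus e\qquad\text{and}\qquad e\leq c_P^-(n)\oplus c_Q^-(n).\]

For the first inequality there are four cases.
\begin{itemize}
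\item If $P=Q=K$, it follows from $\beta'(n)\leq\alpha'(n)\oplus\delta$.
\item If $P\neq K=Q$, then $c_P^+(n)\leq\alpha'(n)\oplus s(P)\leq\alpha'(n)\oplus e$.
\item If $P=K\neq Q$, then $\beta'(n)\leq\alpha'(n)\oplus\delta\leq c_Q(n)$. Moreover, for every $g\in G$, condition \eqref{C1} gives $\beta'(n)\leq\beta_K(g)\oplus d(g,n)\leq\alpha_Q(g)\oplus d(g,n)\oplus e$.
\item If $P,Q\neq K$, compare the minima defining $c_P^+(n)$ and $c_Q^-(n)$ term by term, using $s(P)\leq s(Q)\oplus e$ and $\beta_P(g)\leq\alpha_Q(g)\oplus e$.
\end{itemize}

For the second inequality, note that for every part $P$ and every $g\in G$,
\[\alpha_P(g)\leq c_P^-(n)\oplus d(n,g).\]
This follows from $\alpha_K\leq\alpha'$ when $P=K$, and from \eqref{eq:hyp} otherwise, because $\alpha'$ and $\alpha_P$ are $1$-Lipschitz. If $c_Q^-(n)=\alpha_Q(g)\oplus d(g,n)$ for some $g\in G$, then \eqref{C2} yields
\[e\leq\alpha_P(g)\oplus\alpha_Q(g)\leq c_P^-(n)\oplus d(n,g)\oplus\alpha_Q(g)=c_P^-(n)\oplus c_Q^-(n).\]
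The same argument works with $P$ and $Q$ exchanged. In the remaining case, $c_P^-(n)=c_P(n)$ and $c_Q^-(n)=c_Q(n)$, and (a) gives
\[e\leq d(y,y_0)\oplus d(y',y_0)\leq c_P(n)\oplus c_Q(n).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:full} (i)}

Put $r_0=0$. As long as $r_i<\Delta$, let $\sigma_i$ be the least distance of $Y$ such that $r_i\oplus\sigma_i>r_i$, and put $r_{i+1}=r_i\oplus\sigma_i$. Since $r_{i+2}>r_{i+1}\geq r_i\oplus\delta$, we have $r_{i+2}>r_i+\delta$. The process therefore stops at some $r_m\geq\Delta$.

By associativity, the condition $r_i\oplus d(y,y')=r_i$ defines an equivalence relation on $Y$. Let $\PP_i$ be the corresponding partition. Associativity also shows that $\PP_i$ is finer than $\PP_{i+1}$. For $i=m,m-1,\ldots,0$, we construct a configuration based on $\PP_i$ in which all ranks are at most $r_i$. For $i=m$, take an initial configuration.

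Suppose that the construction has been done for $i+1$. The configuration is then also based on $\PP_i$. Let $K\in\PP_i$ and $y_0\in K$. We check the hypotheses of Lemma \ref{lem:step} with $r=r_i$. If $y\in P$, then $d(y,y_0)$ is at most the $\oplus$-sum of $s(P)$ and of finitely many distances within parts of $\PP_i$. The latter are absorbed by $r_i$, which gives (a). Points in different parts are at distance at least $\sigma_i$. So for $P\neq K$ we have $\rk A_P\leq r_{i+1}\leq r_i\oplus s(P)$, which gives (b). We may thus apply Lemma \ref{lem:step} to each $K\in\PP_i$ in turn. This completes the induction, and at $i=0$ all ranks are $0$.\qed

\subsection{Proof of Theorem \ref{thm:full} (ii)}

Put $r_0=0$. As long as $r_i<\Delta$, let $r_{i+1}$ be the smaller of $r_i\oplus\delta$ and the least distance of $Y$ exceeding $r_i$. By (ii), this sequence is strictly increasing. Except for finitely many $i$, we have $r_{i+1}=r_i\oplus\delta$ and hence $r_{i+2}>r_i+\delta$. So the sequence stops at some $r_m=\Delta$, and it contains every distance of $Y$.

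Take a configuration based on a finite partition, with all ranks at most $\Delta$, and let $y_0\in Y$. We find a refinement of the same kind in which $\rk A_{y_0}=0$. Starting from an initial configuration and doing this along an enumeration of $Y$ will finish the proof.

Since $Y$ has finitely many distances, we may assume that the configuration is based on a finite partition $\PP$ such that $d(\cdot,y_0)$ has a constant value $t(P)$ on each part $P$. For $i=m,m-1,\ldots,0$, we construct a refinement based on $\PP$ in which
\begin{equation}\label{eq:inv}
\rk A_P\leq\max\{r_i,t(P)\}\qquad(P\in\PP).
\end{equation}
There is nothing to do for $i=m$. Assume that \eqref{eq:inv} holds for $i+1$. If $t(P)>r_i$, then $t(P)\geq r_{i+1}$, so $P$ already satisfies \eqref{eq:inv} for $i$. Let $K$ be a part with $t(K)\leq r_i$. For distinct parts we have $t(P)\leq t(Q)\oplus d(P,Q)$, and therefore
\[t(P)\leq t(K)\oplus s(P)\leq r_i\oplus s(P).\]
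This is hypothesis (a) of Lemma \ref{lem:step} with $r=r_i$. Hypothesis (b) follows from it, together with $r_{i+1}\leq r_i\oplus\delta\leq r_i\oplus s(P)$ for $P\neq K$. Applying the lemma to each such $K$ in turn gives \eqref{eq:inv} for $i$. At $i=0$ we obtain $\rk A_{y_0}=0$.\qed

\subsection{Proof of Lemma \ref{lem:extrema}}\label{sub:extrema}

Let $\alpha,\beta:G\to S$ be bounds defining $A$, and put $H=G\cup\{w\}$. For $h\in H$, let
\[q(h)=\min_{g\in G}\big(\beta(g)\oplus d(g,h)\big).\]
This map is $1$-Lipschitz and dominates $d(a,\cdot)$ for every $a\in A$. Hence it is Kat\v{e}tov, and $\alpha\leq q\leq\beta$ on $G$. A point realizing $q$ belongs to $A$ and maximizes the distance to $w$.

By \eqref{star}, there is a least $m\in S$ such that
\[\alpha(g)\leq m\oplus d(w,g)\quad\text{and}\quad d(w,g)\leq m\oplus\beta(g)\qquad(g\in G).\]
For $a\in A$, the number $d(a,w)$ satisfies these inequalities, so $d(a,w)\geq m$. Put $p(h)=\min\{q(h),m\oplus d(w,h)\}$ for $h\in H$. Both terms of this minimum are Kat\v{e}tov maps. Moreover $d(w,h')\leq m\oplus q(h')$, and so $d(h,h')\leq m\oplus d(w,h)\oplus q(h')$ for $h,h'\in H$. It follows that $p$ is Kat\v{e}tov. Since $\alpha\leq p\leq\beta$ on $G$ and $p(w)\leq m$, a point realizing $p$ belongs to $A$ and minimizes the distance to $w$.\qed

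\subsection{Proof of Lemma \ref{lem:lower}}\label{sub:lower}

If $r=0$, choose $b\in A\cap B\cap C$ and take $N=\{b\}\smallsetminus G$, $C'=C$ and $A'=\{b\}$. Assume now that $r>0$ and that the conclusion fails. We construct a copy between $G$ and $C$ which misses $A\cap B$.

First observe that, for any $D$, the set $S\cap[r,D]$ is covered by finitely many intervals $[u,v]$ with $u,v\in S$ and $r\leq u\leq v\leq u\oplus\delta$. Indeed, let $t$ range over a finite $\delta$-net of this set. Take the intervals $[t,t\oplus\delta]$ and $[t',t]$, where $t'$ is the least element of $S$ with $r\leq t'$ and $t\leq t'+\delta$.

Let $(w_k)_{k\geq0}$ be an enumeration of $M$ if $M$ is countable, and a dense sequence otherwise. We define copies $C=C_0\supset C_1\supset\cdots$, finite sets $G=G_0\subset G_1\subset\cdots$ with $G_k\subset C_k$, and embeddings $\varphi_k:M\to C_k$ fixing $G$ pointwise, such that
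\begin{equation}\label{eq:stable}
d(\varphi_{k+1}(w),g)=d(\varphi_k(w),g)\qquad(w\in M,\ g\in G_k).
\end{equation}
The embedding $\varphi_0$ is given by (E). Suppose that $C_k$, $G_k$ and $\varphi_k$ have been defined. The map $z\mapsto\max\{r,d(z,\varphi_k(w_k))\}$ is positive and Kat\v{e}tov on $C_k$, so it describes an extension of $C_k$ by one point. By (E), there are an embedding $\psi:C_k\to C_k$ fixing $G_k$ pointwise and a point $x_k\in C_k\smallsetminus G_k$ such that
\[d(\psi(z),x_k)=\max\{r,d(z,\varphi_k(w_k))\}\qquad(z\in C_k).\]
Consider the bounded set
\[W_k=\{z\in A:\ d(z,x_k)=r\text{ and }d(z,g)\geq r\text{ for all }g\in G_k\smallsetminus G\}.\]
By the observation above, $W_k$ is covered by finitely many boxes $A'\subset A$ over $G_k\cup\{x_k\}$ which satisfy the inequalities of the lemma with $N=(G_k\smallsetminus G)\cup\{x_k\}$. By assumption, none of them is persistent for $(G_k\cup\{x_k\},C')$, whatever the copy $C'$ between $G_k\cup\{x_k\}$ and $C_k$. Passing to a smaller copy once for each box, we find a copy $C_{k+1}$ such that
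\[G_k\cup\{x_k\}\subset C_{k+1}\subset C_k\qquad\text{and}\qquad W_k\cap B\cap C_{k+1}=\emptyset.\]
By (E), there is an embedding $\chi:C_k\to C_{k+1}$ fixing $G_k\cup\{x_k\}$ pointwise. Put
\[\varphi_{k+1}=\chi\circ\psi\circ\varphi_k,\qquad G_{k+1}=G_k\cup\{x_k,\varphi_{k+1}(w_k)\}.\]
Then \eqref{eq:stable} holds, and the construction continues.

By \eqref{eq:stable}, the point $\varphi_l(w_k)$ is the same for all $l>k$. Hence the maps $\varphi_l$ converge pointwise to an embedding $\varphi:M\to M$ fixing $G$. Its image lies in every $C_k$; when $M$ is uncountable, we use here that $M$ and its copies are complete. For all $w\in M$ and all $j$,
\[d(\varphi(w),x_j)=\max\{r,d(w,w_j)\},\qquad d(\varphi(w),\varphi(w_j))=d(w,w_j).\]
Let $w\in A$, and let $k$ be least such that $d(w,w_k)\leq r$. Every point of $G_k\smallsetminus G$ is of the form $x_j$ or $\varphi(w_j)$ with $j<k$. So $\varphi(w)\in W_k\cap C_{k+1}$, and $\varphi(w)\notin B$. As $\varphi(w)\in A$ only if $w\in A$, the copy $\varphi(M)$ misses $A\cap B$. This contradicts the persistence of $A$.\qed

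\subsection{Proof of Lemma \ref{lem:transfer}}\label{sub:transfer}

For $n\in N$, call a pair $(u,\lambda)$ an \emph{exit to $n$} if either $u\in A$ and $\lambda=c(n)$, or $u\in G$ and $\lambda=d(u,n)$. If $(u,\lambda)$ and $(u',\lambda')$ are exits to $n$ and $n'$ respectively, then
\begin{equation}\label{eq:exit}
d(n,n')\leq\lambda\oplus d(u,u')\oplus\lambda',\qquad\text{and}\qquad d(u,u')\leq\lambda\oplus\lambda'\ \text{ if }n=n'.
\end{equation}
For two exits of the second kind, these are triangle inequalities. For two exits of the first kind, they hold because $c$ is Kat\v{e}tov and $\rk A\leq c(n)$. For exits of different kinds, they follow from the last two inequalities of \eqref{eq:hyp}.

For $w\in M$ and $n\in N$, let $\rho(w,n)$ be the least value of $d(w,u)\oplus\lambda$ over all exits to $n$. By Lemma \ref{lem:extrema} it exists, and
\[\rho(w,n)=\min\Big\{\alpha_A(w)\oplus c(n),\ \min_{g\in G}\big(d(w,g)\oplus d(g,n)\big)\Big\}.\]
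The function $\rho$ takes positive values in $S$ and is $1$-Lipschitz in each variable. By \eqref{eq:exit},
\[d(w,w')\leq\rho(w,n)\oplus\rho(w',n),\qquad d(n,n')\leq\rho(w,n)\oplus\rho(w,n').\]
Thus $\rho$ defines a metric on the disjoint union $Z$ of $M$ and a duplicate of $N$. The last inequality of \eqref{eq:hyp} shows that $\rho(g,n)=d(g,n)$ for $g\in G$.

Let $C'$ be a copy with $G\cup N\subset C'\subset C$. By (E), there is an embedding $\varphi:Z\to C'$ which fixes $G$ pointwise and sends the duplicate of each $n\in N$ to $n$. The copy $\varphi(M)$ lies between $G$ and $C$, so it contains a point $\varphi(a)\in A\cap B$, and then $a\in A$. Since $\alpha_A(a)=0$, we have
\[c^-(n)\leq\rho(a,n)=d(\varphi(a),n)\leq c^+(n)\qquad(n\in N).\]
Hence the set in the statement meets $B\cap C'$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{section:sharp}

Fix an enumeration $\{x_n:n\geq0\}$ of $\Ur_{\Q}$. Both partitions use unions of balls whose radii grow with the number of centers, a device suggested by the partitions of unbounded spaces in \cite{DLPS}.

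\subsection{The convergent sequence}

For $k\geq1$, put
\[f_k(z)=\min_{i\leq k}d(z,x_i)-k.\]
These maps are $1$-Lipschitz, and $f_k\geq f_{k+1}+1$. Let $\varepsilon_n=2^{-n-5}$ and
\[D_{n,k}=\{z\in\Ur_{\Q}:\ d(z,x_n)=f_k(z)=\varepsilon_n\}.\]
Let $B$ be the union of the sets $D_{n,k}$, and let $R$ be its complement.

The set $D_{n,k}$ has diameter at most $2\varepsilon_n$. Its points are at distance at least $|\varepsilon_n-\varepsilon_{n'}|\geq\varepsilon_n/2$ from those of $D_{n',k}$ when $n'\neq n$, and at distance at least $1/2$ from those of $D_{n',k'}$ when $k'\neq k$. Suppose that $Y=\{0\}\cup\{1/j:j\geq1\}$ embeds in $B$, and identify it with its image. If $0\in D_{n,k}$, then $1/j\in D_{n,k}$ for all large $j$, whereas $1\notin D_{n,k}$. Let $j$ be the largest integer with $1/j\notin D_{n,k}$. Then
\[\frac1{j+1}\leq2\varepsilon_n\qquad\text{and}\qquad\frac1{j(j+1)}\geq\frac{\varepsilon_n}2.\]
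This gives $j\leq4$, and then $\varepsilon_n\geq1/10$, a contradiction.

Now let $C$ be a copy of $\Ur_{\Q}$ in $\Ur_{\Q}$. We show that it meets $B$. Choose $k\geq1$ such that $C$ contains a point $x$ among $x_0,\ldots,x_k$. In $C$, choose $k+2$ points $x_{n_0},\ldots,x_{n_{k+1}}$ at distance $k$ from $x$ and at distance $2k$ from each other. Write $e_j=\varepsilon_{n_j}$. These points form a star with center $x$. Extending its legs and using the extension property of $C$, we find $z_0,\ldots,z_{k+1}\in C$ with
\[d(z_j,x_{n_j})=e_j,\qquad d(z_j,x)=k+e_j,\qquad d(z_j,z_l)=2k+e_j+e_l\quad(j\neq l).\]
For each $i\leq k$, the inequality $d(z_j,x_i)<k+e_j$ holds for at most one $j$. So for some $j$ it fails for all $i\leq k$. For this $j$ we have $f_k(z_j)=e_j$, and $z_j\in D_{n_j,k}\subset B$.\qed

\subsection{The bounded uniformly discrete space}

Put $t_k=2-1/k$ for $k\geq1$. Let $Y$ be the star consisting of a center and, for each $k$, of $k+1$ leaves at distance $t_k$ from the center. The distance between two leaves is the sum of their distances to the center. All nonzero distances of $Y$ lie in $\Q\cap[1,4]$.

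For $z\in\Ur_{\Q}$, let $\mu(z)$ be the least $k\geq1$ such that $d(z,x_i)\leq t_k$ for some $i\leq k$. Color $z$ according to the parity of $\mu(z)$. Consider a copy of $Y$ with center $x_m$, and let $k>\max\{m,1\}$. The $k+1$ leaves at distance $t_k$ from $x_m$ satisfy $\mu\leq k$. Each of the $k$ closed balls of radius $t_{k-1}$ around $x_0,\ldots,x_{k-1}$ contains at most one of them, so one of them satisfies $\mu=k$. Every copy of $Y$ therefore meets both colors. Since $Y$ embeds in $\Ur_{\Q}$, so does every copy of $\Ur_{\Q}$.\qed

\section{The rational Hilbert sphere is not weakly indivisible}\label{section:sphere}

A subset of $\s$ is \emph{asymptotic} if it is at distance $0$ from every infinite dimensional closed linear subspace of $\ell_2$. We use the solution of the distortion problem in the following form (see also \cite{M}).

\begin{thm}[Odell--Schlumprecht \cite{OS}]\label{thm:OS}
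For every $\eta>0$, there are asymptotic sets $A_0,A_1,\ldots\subset\s$ such that $|\langle x,y\rangle|\leq\eta$ whenever $x\in A_i$, $y\in A_j$ and $i\neq j$.
\end{thm}

We combine these sets by the coding method of Maurey--Rosenthal \cite{MR} and Gowers--Maurey \cite{GM}. The point is that the code records the signs of the vectors, so that the resulting set is far from being symmetric.

\begin{lemma}\label{lem:asymptotic}
For every $\theta>0$, there is an asymptotic set $A\subset\s$ such that $\langle x,y\rangle\geq-\theta$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
Choose an integer $N\geq2$ with $2/(N-1)\leq\theta$, and apply Theorem \ref{thm:OS} with $\eta=N^{-2}$. Replacing each $A_i$ by a dense subset, we may assume that it is countable. Let $\sigma$ be an injection from the set of finite sequences of elements of $\bigcup_iA_i$, the empty sequence included, into $\{0,1,\ldots\}$. Call $(x_1,\ldots,x_N)$ \emph{special} if $x_j\in A_{\sigma(x_1,\ldots,x_{j-1})}$ for every $j$.

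Let $(x_j)$ and $(y_j)$ be special. Then $|\langle x_i,y_j\rangle|\leq\eta$, unless $i=j$ and $(x_1,\ldots,x_{i-1})=(y_1,\ldots,y_{i-1})$. In all but at most one of these exceptional cases we have $x_i=y_i$. Consequently
\[\Big\|\sum_jx_j\Big\|^2\geq N-1,\qquad\Big\langle\sum_jx_j,\sum_jy_j\Big\rangle\geq-2.\]
Let $A$ be the set of normalized sums of special sequences. Inner products of elements of $A$ are at least $-2/(N-1)\geq-\theta$. Given an infinite dimensional closed subspace $V$ and $\varepsilon>0$, we can choose the terms of a special sequence one after the other within $\varepsilon$ of $V$. Their sum has norm at least $1$, so its normalization is within $N\varepsilon$ of $V$. Hence $A$ is asymptotic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
View $\s_{\Q}$ as a dense subset of $\s$. Choose $\theta,\varepsilon>0$ with $\sqrt{2+2\theta}+2\varepsilon<s$, and let $A$ be given by Lemma \ref{lem:asymptotic}. Its diameter is at most $\sqrt{2+2\theta}$, so $B=\s_{\Q}\cap(A)_{\varepsilon}$ has diameter less than $s$.

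Let $C\subset\s_{\Q}$ be a copy of $\s_{\Q}$. Its closure is the image of an embedding of $\s$ into itself. Such an embedding preserves inner products, and thus extends to a linear isometric embedding of $\ell_2$. So $C$ is dense in the unit sphere of an infinite dimensional closed subspace. Since $A$ is asymptotic, $C$ meets $B$.

Finally, take $s=3/2$. The two-point space with distance $3/2$ embeds in $\s_{\Q}$ but not in $B$, and $\s_{\Q}$ does not embed in the complement of $B$.
\end{proof}

Lemma \ref{lem:asymptotic} also proves the statement assumed in \cite[Section 5.2]{NS10}. For small $\theta$ and $\varepsilon$, partition $\s$ into $B=(A)_{2\varepsilon}$ and its complement $R$. The set $(B)_{\varepsilon}$ has diameter less than $2$, so it contains the unit sphere of no nonzero subspace. The set $(R)_{\varepsilon}$ is disjoint from $(A)_{\varepsilon}$, so it contains the unit sphere of no infinite dimensional subspace.

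\begin{thebibliography}{HKNS26}

\bibitem[BRHK25]{BRHK}
T. Bice, N. de Rancourt, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, Oscillation stability by the Carlson--Simpson theorem, arXiv:2501.18552, 2025.

\bibitem[DLPS07]{DLPS}
C. Delhomm\'e, C. Laflamme, M. Pouzet and N. Sauer, Divisibility of countable metric spaces, \emph{European J. Combin.}, 28 (6), 1746--1769, 2007.

\bibitem[ES89]{ES}
M. El-Zahar and N. Sauer, The indivisibility of the homogeneous $K_n$-free graphs, \emph{J. Combin. Theory Ser. B}, 47, 162--170, 1989.

\bibitem[GM93]{GM}
W. T. Gowers and B. Maurey, The unconditional basic sequence problem, \emph{J. Amer. Math. Soc.}, 6, 851--874, 1993.

\bibitem[HKNS26]{HKNS}
J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il and N. Sauer, Ramsey expansions of $S$-metric spaces, arXiv:2610.26167, 2026.

\bibitem[KR86]{KR}
P. Komj\'ath and V. R\"odl, Coloring of universal graphs, \emph{Graphs Combin.}, 2, 55--60, 1986.

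\bibitem[LNPS11]{LNPS}
C. Laflamme, L. Nguyen Van Th\'e, M. Pouzet and N. Sauer, Partitions and indivisibility properties of countable dimensional vector spaces, \emph{J. Combin. Theory Ser. A}, 118, 67--77, 2011.

\bibitem[LN08]{LN}
J. Lopez-Abad and L. Nguyen Van Th\'e, The oscillation stability problem for the Urysohn sphere: A combinatorial approach, \emph{Topology Appl.}, 155 (14), 1516--1530, 2008.

\bibitem[M93]{M}
B. Maurey, A remark about distortion, arXiv:math/9306212, 1993.

\bibitem[MR77]{MR}
B. Maurey and H. P. Rosenthal, Normalized weakly null sequence with no unconditional subsequence, \emph{Studia Math.}, 61, 77--98, 1977.

\bibitem[NS09]{NS09}
L. Nguyen Van Th\'e and N. W. Sauer, The Urysohn sphere is oscillation stable, \emph{Geom. Funct. Anal.}, 19, 536--557, 2009.

\bibitem[NS10]{NS10}
L. Nguyen Van Th\'e and N. W. Sauer, Some weak indivisibility results in ultrahomogeneous metric spaces, \emph{European J. Combin.}, 31, 2010; arXiv:0811.4156.

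\bibitem[OS94]{OS}
E. Odell and T. Schlumprecht, The distortion problem, \emph{Acta Math.}, 173, 259--281, 1994.

\bibitem[S12]{S12}
N. Sauer, Vertex partitions of metric spaces with finite distance sets, \emph{Discrete Math.}, 312, 119--128, 2012.

\bibitem[S13a]{S13a}
N. Sauer, Distance sets of Urysohn metric spaces, \emph{Canad. J. Math.}, 65, 222--240, 2013.

\bibitem[S13b]{S13b}
N. Sauer, Oscillation of Urysohn type spaces, in \emph{Asymptotic geometric analysis}, Fields Inst. Commun., 68, Springer, 2013.

\bibitem[S20]{S20}
N. Sauer, Colouring homogeneous structures, arXiv:2008.02375, 2020.

\end{thebibliography}
\end{document}
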